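\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\ind}{\text{\rm -ind}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of an induced Tur\'an theorem for bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(K_{n,n},\{K_{t,t},H\ind\})$ be the maximum number of edges in a subgraph of $K_{n,n}$ with no $K_{t,t}$ and no induced copy of $H$. Axenovich and Zimmermann showed that this function is $o(n^{2-1/d})$ for a family of $K_{d,d}$-free graphs $H=W(k,d,r)$. Their theorem extends results of Sudakov and Tomon and of Janzer and Pohoata, and all three proofs rely on the Hypergraph Removal Lemma.

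We give a short proof of the full theorem that quotes only Ramsey's theorem. The part concerning graphs consists of one counting lemma, used twice, and an averaging argument. The removal statement that it needs is proved from scratch, by an elementary induction that encodes a hypergraph by almost independent random labels.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is $F$-{\it free} if none of its subgraphs is isomorphic to $F$. Given graphs $\Gamma$, $F$ and $H$, we write $\ex(\Gamma,\{F,H\ind\})$ for the maximum number of edges in an $F$-free subgraph of $\Gamma$ that has no induced copy of $H$. This paper deals with $\Gamma=K_{n,n}$, $F=K_{t,t}$, and the following graphs $H$.

Let $r\geq 0$ and $r+2\leq d\leq k$. Start with a set $V$ of $k$ vertices, the {\it body}. For every $d$-element subset of $V$, add $d-r-1$ new vertices whose neighbourhood is exactly this subset. The resulting bipartite graph is called a {\it hedgehog}. Adding $r$ further vertices, each with neighbourhood $V$, gives the graph $W(k,d,r)$.

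\begin{theorem}[Axenovich and Zimmermann \cite{AZ}]\label{thm:main}
Fix non-negative integers $k,d,r,t$ with $r+2\leq d\leq k$.
\begin{enumerate}
\item For every $\epsilon>0$ and all sufficiently large $n$, each $K_{t,t}$-free bipartite graph with parts $A$ and $B$ of size $n$ and at least $\epsilon n^{2-1/d}$ edges has an induced copy of $W(k,d,r)$ whose body lies in $A$. Hence $\ex(K_{n,n},\{K_{t,t},W(k,d,r)\ind\})=o(n^{2-1/d})$.
\item If $\delta>0$, $t\geq 2d-1$, and $k$ is large enough in terms of $d$ and $\delta$, then
$$\ex(K_{n,n},\{K_{t,t},W(k,d,r)\ind\})=\Omega(n^{2-1/d-\delta}).$$
\end{enumerate}
\end{theorem}

Two earlier results are deduced from Theorem \ref{thm:main} in \cite{AZ}.

\begin{theorem}[Sudakov and Tomon \cite{ST}]
For $d\geq 2$, fix a $K_{d,d}$-free bipartite graph $H$ whose degrees on one side do not exceed $d$. Then $H$-free graphs on $n$ vertices have $o(n^{2-1/d})$ edges.
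\end{theorem}

\begin{theorem}[Janzer and Pohoata \cite{JP}]
For fixed $t\geq d\geq 3$, balanced $K_{t,t}$-free bipartite graphs on $n$ vertices with VC-dimension at most $d$ have $o(n^{2-1/d})$ edges.
\end{theorem}

Without the assumption that $H$ is $K_{d,d}$-free, the bound $O(n^{2-1/d})$ is due to F\"uredi \cite{F} and to Alon, Krivelevich, and Sudakov \cite{AKS}. An induced version was obtained by Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}. In each of \cite{ST,JP,AZ}, the step from $O$ to $o$ is supplied by the Hypergraph Removal Lemma of Nagle, R\"odl, Schacht, and Skokan \cite{NRS,RSk} and Gowers \cite{G}. The proof in \cite{AZ} also uses a reduction to almost regular graphs and three applications of the K\H{o}v\'ari--S\'os--Tur\'an theorem.

We simplify this proof in two ways. First, the passage from graphs to hypergraphs becomes much shorter. We keep the plan of Sudakov and Tomon, who colour $d$-tuples by the size of their common neighbourhood and apply Ramsey's theorem. As in \cite{JP,AZ}, we discard the few vertices that see a large part of a given set. However, one lemma now handles both colours, no almost regular subgraph is needed, and a single random clique takes the place of the clique packing.

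Second, we prove the required removal statement, Proposition \ref{prop}, rather than quote it. Other proofs of the removal lemma include those of Tao \cite{T}, Ishigami \cite{I}, and Elek and Szegedy \cite{ES}, and the last is the closest to ours. Elek and Szegedy use an ultraproduct to represent a hypergraph by independent coordinates, and then pass to a Lebesgue density point. Our Lemma \ref{lem:label} is a randomised form of their regularity lemma, and is related to the regular approximation lemma of R\"odl and Schacht \cite{RSch}. We obtain it directly on a finite set from two known devices: an energy increment with a coarse and a fine partition, as in \cite{T}, and the conditional quantile transform \cite{Ros}, familiar from the theory of exchangeable arrays. The transform makes all labels uniform, so that counting reduces to a telescoping sum.

Section \ref{sec:lemmas} contains the notation and the lemmas. Proposition \ref{prop} and Theorem \ref{thm:main} are proved in Section \ref{sec:main-proofs}.

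\section{Notations, Definitions, and Preliminary Lemmas}\label{sec:lemmas}

We write $G=(A,B;E)$ for a bipartite graph with parts $A$ and $B$, and $|G|$ and $||G||$ for its numbers of vertices and edges. For a set or tuple $S$ of vertices from one part, $N(S)$ is the set of their common neighbours in the other part. For the empty subset of $B$ this is $A$.

Let $X$ be a finite non-empty set. For $x\in X^k$ and $f\subseteq[k]=\{1,\dots,k\}$, let $x_f\in X^{|f|}$ be the subtuple indexed by $f$, in increasing order of indices. The set $X^0$ has one element. The letter $e$ always stands for a $d$-element subset of $[k]$. A $k$-{\it clique} of $\cH\subseteq X^d$ is a tuple $x\in X^k$ with $x_e\in\cH$ for all $e$; repeated entries are allowed. Random choices are uniform unless stated otherwise. For $j\leq m\leq n$, a random $j$-subset of an $n$-set lies in a given $m$-subset with probability
\begin{equation}\label{eq:subset}
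\binom{m}{j}\Big/\binom{n}{j}\geq\Big(\frac{m-j}{n}\Big)^j.
\end{equation}

\begin{lemma}[Ramsey \cite{Ram}]\label{lem:ramsey}
For $k\geq d\geq1$ there is $R$ such that, in every $2$-colouring of the $d$-subsets of $[R]$, some $k$-subset has all its $d$-subsets of the same colour.
\end{lemma}

The next lemma is the only place where the forbidden graphs are used in the upper bound.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Fix $r\geq0$, $r+2\leq d<k$ and $t\geq1$, and let $s=d-r-1$. For every $\delta\in(0,1]$ there is $q=q(\delta)$ with the following property. Let $G=(A,B;E)$ be $K_{t,t}$-free, with no induced $W(k,d,r)$ whose body lies in $A$. If $U\subseteq A$, $|U|\geq q$ and $|N(U)|\geq r$, then there is $D\subseteq B$ with $|D|\leq q$ such that
$$\cH(U,D)=\{y\in U^d:\ |N(y)\setminus D|\geq s\}$$
has fewer than $\delta|U|^k$ $k$-cliques.
\end{lemma}

\begin{proof}
Let $\eta=\delta/(sk2^k)$ and $q=t(2/\eta)^t$. Let $D$ consist of the vertices with at least $\eta|U|$ neighbours in $U$. Since $\eta|U|\geq 2t$, by \eqref{eq:subset} each vertex of $D$ is a common neighbour of a random $t$-subset of $U$ with probability at least $(\eta/2)^t$. Every $t$-subset has fewer than $t$ common neighbours, so $|D|\leq q$.

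For each $y\in\cH(U,D)$ fix an $s$-set $S(y)\subseteq N(y)\setminus D$. Suppose that $x$ is a $k$-clique in which $x_i$ has no neighbour in $S(x_e)$ whenever $i\notin e$. Then a vertex of $S(x_e)$ is adjacent to $x_i$ exactly when $i\in e$. As $k>d$, it follows that the $x_i$ are distinct, and that the sets $S(x_e)$ are disjoint from each other and from $N(U)$. Together with $r$ vertices of $N(U)$, all these vertices induce $W(k,d,r)$ with body in $A$, a contradiction.

So every $k$-clique $x$ has some $e$ and $i\notin e$ for which $x_i$ has a neighbour in $S(x_e)$. There are fewer than $k2^k$ pairs $(e,i)$. Given this pair and the other entries of $x$, there are at most $s\eta|U|$ choices for $x_i$. This gives fewer than $\delta|U|^k$ cliques.
\end{proof}

For $j\geq1$, a {\it cylinder intersection} in $X^j$ is a set of the form
$$Z=\{x\in X^j:\ x_{[j]\setminus\{i\}}\in Z_i\text{ for all }i\in[j]\},\qquad\text{where } Z_1,\dots,Z_j\subseteq X^{j-1}.$$
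A $j$-{\it label} with $M$ values is a measurable map $\lambda:X^j\times(0,1]\to[M]$; the second argument is a source of randomness. The label is $\gamma$-{\it uniform} if, for random $(x,\omega)\in X^j\times(0,1]$, every $u\in[M]$ and every cylinder intersection $Z$,
$$\big|\Pr(\lambda(x,\omega)=u,\ x\in Z)-\Pr(x\in Z)/M\big|\leq\gamma.$$
Given an $i$-label $\lambda_i$ for each $i\in[j]$ and a random tuple $x\in X^k$ with any distribution, the {\it label array} $\Lambda(x)$ has the entries
$$\Lambda_f=\lambda_{|f|}(x_f,\omega_f),\qquad f\subseteq[k],\quad 1\leq|f|\leq j.$$
Here the $\omega_f$ are uniform in $(0,1]$ and independent of each other and of $x$.

\begin{lemma}[Labelling Lemma]\label{lem:label}
For integers $j\geq0$ and $K,h\geq1$ and for $\theta>0$, there is $M_0=M_0(j,K,h,\theta)$ with the following property. For every $X$ and every colouring $\chi:X^j\to[K]$, there are an integer $M$ with $1/\theta\leq M\leq M_0$ and $M^{-h}$-uniform labels $\lambda_1,\dots,\lambda_j$ with $M$ values such that, for random $x\in X^j$, some function of $\Lambda(x)$ guesses $\chi(x)$ with error probability at most $\theta$.
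\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the colouring is constant, and we take $M=\lceil1/\theta\rceil$. For $j\geq1$, put
$$\alpha=\theta/(j+4K)\qquad\text{and}\qquad\gamma(L)=M_0(j-1,2^{jL},h,\alpha)^{-h}.$$

\step{Step 1: a coarse and a fine partition.}
For a partition $\cP$ of $X^j$, let $p^{\cP}_a(x)$ be the proportion of colour $a$ in the part containing $x$, and let $\cE(\cP)=\EE\sum_a(p_a^{\cP})^2\in[0,1]$ be the {\it energy}. If $\cQ$ refines $\cP$, write $\Delta_{\cP,\cQ}=\sum_a|p_a^{\cQ}-p_a^{\cP}|$. Since $p_a^{\cP}$ is the average of $p_a^{\cQ}$ on each part of $\cP$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:energy}
\cE(\cQ)-\cE(\cP)=\EE\sum_a(p_a^{\cQ}-p_a^{\cP})^2\geq(\EE\Delta_{\cP,\cQ})^2/K.
\end{equation}
Let $\cP_0$ be the trivial partition. Obtain $\cP_{i+1}$ by splitting all parts of $\cP_i$ along one cylinder intersection, chosen to maximise the energy. Let $L_0=0$ and $L_{m+1}=L_m+\lceil K/\gamma(L_m)^2\rceil$. The total growth of the energy is at most $1$. So for some $m\leq K/\alpha^2$ it grows by at most $\alpha^2/K$ between steps $L_m$ and $L_{m+1}$, and for some $i$ with $L_m\leq i<L_{m+1}$ it grows by at most $\gamma(L_m)^2/K$ between steps $i$ and $i+1$. Put $L=L_m$, $\cP=\cP_L$ and $\cQ=\cP_i$. Then $L$ is bounded in terms of $j,K,h,\theta$, and by \eqref{eq:energy}
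\begin{equation}\label{eq:two}
\EE\Delta_{\cP,\cQ}\leq\alpha\qquad\text{and}\qquad\EE\Delta_{\cQ,\cQ'}\leq\gamma(L)
\end{equation}
for every $\cQ'$ obtained by splitting $\cQ$ along a cylinder intersection.

\step{Step 2: the lower labels.}
The partition $\cP$ is defined by $jL$ subsets of $X^{j-1}$. Colour each element of $X^{j-1}$ by the list of those subsets that contain it, using at most $2^{jL}$ colours. Induction, with error $\alpha$, gives $M$ and $\lambda_1,\dots,\lambda_{j-1}$. Here $M$ is bounded in terms of $j,K,h,\theta$, $M\geq1/\alpha\geq1/\theta$, and $M^{-h}\geq\gamma(L)$. The part of $\cP$ containing $x$ is determined by the colours of the $j$ tuples $x_{[j]\setminus\{i\}}$. So it can be guessed from the entries $\Lambda_f$, $f\neq[j]$, with error probability at most $j\alpha$.

\step{Step 3: the top label.}
For each part of $\cQ$, cut $(0,1]$ into consecutive half-open intervals $I_1,\dots,I_K$ of lengths $p_1^{\cQ},\dots,p_K^{\cQ}$. For $x$ in this part, use $\omega$ to choose a uniform point $\tau$ of $I_{\chi(x)}$, and let $\lambda_j(x,\omega)=\lceil M\tau\rceil$. Note that for random $x$, the point $\tau$ is uniform in $(0,1]$ conditionally on each part of $\cQ$.

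Let $u\in[M]$, let $Z$ be a cylinder intersection, and split $\cQ$ along $Z$ to get $\cQ'$. Let $\phi_a\in[0,1]$ be the proportion of $I_a$ that lies in $(\frac{u-1}{M},\frac uM]$, with $\phi_a=0$ if $I_a$ is empty. Conditionally on a part of $\cQ'$, the probability that $\lambda_j=u$ is $\sum_ap_a^{\cQ'}\phi_a$. This differs from $\sum_ap_a^{\cQ}\phi_a=1/M$ by at most $\Delta_{\cQ,\cQ'}$. Summing over the parts inside $Z$, weighted by their probabilities, and using \eqref{eq:two}, we see that $\lambda_j$ is $\gamma(L)$-uniform. In particular it is $M^{-h}$-uniform.

\step{Step 4: the guess.}
For each part of $\cP$, define intervals $J_1,\dots,J_K$ in the same way, with lengths $p_a^{\cP}$. Given the part of $\cP$ containing $x$, guess the colour $a$ for which $\lambda_j/M\in J_a$. Corresponding endpoints of $I_a$ and $J_a$ differ by at most $\Delta_{\cP,\cQ}$, and $|\lambda_j/M-\tau|<1/M$. So the guess is right unless $\tau$ is within $\Delta_{\cP,\cQ}+1/M$ of an endpoint of the interval $I_a$ containing it. On each part of $\cQ$, the function $\Delta_{\cP,\cQ}$ is constant and $\tau$ is uniform. Hence this exception has probability at most $2K(\EE\Delta_{\cP,\cQ}+1/M)\leq4K\alpha$. Together with Step 2, we have guessed $\chi(x)$ from $\Lambda(x)$ with error probability at most $(j+4K)\alpha=\theta$.
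\end{proof}

\section{Proofs of the main results}\label{sec:main-proofs}

We begin with the form of the removal lemma that we need.

\begin{proposition}\label{prop}
For $k\geq d\geq1$ and $C\geq1$ there is $\delta\in(0,1]$ with the following property. Suppose that $\cH\subseteq X^d$ has a random $k$-clique $z$, not necessarily uniformly distributed, such that
$$\Pr(z_e=y)\leq C|X|^{-d}\qquad\text{for all $e$ and all }y\in X^d.$$
Then $\cH$ has at least $\delta|X|^k$ $k$-cliques.
\end{proposition}

\begin{proof}
Let $\cF$ be the family of non-empty subsets of $[k]$ of size at most $d$, let $\ell=|\cF|<2^k$, and let $\cF_e$ consist of the members contained in $e$. Put $\beta=2^{-k-1}$ and $\theta=\beta^2/C$. Apply Lemma \ref{lem:label} with $j=d$ and $h=\ell+1$ to the $2$-colouring of $X^d$ by membership in $\cH$. The labels are $\gamma$-uniform, where $\gamma=M^{-\ell-1}\leq\beta^2M^{-\ell}$.

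Let $x$ be uniform in $X^k$. For $u\in[M]^{\cF}$ and $\cG\subseteq\cF$, let $T(\cG)=T_u(\cG)$ be the event that $\Lambda(x)$ agrees with $u$ on $\cG$.

\step{Claim 1.} There is $u$ such that $\Pr(x_e\notin\cH,\ T(\cF_e))\leq\beta\Pr(T(\cF_e))$ for every $e$.

\medskip
Call $u$ {\it bad for $e$} if this inequality fails. This depends only on the restriction of $u$ to $\cF_e$. For a bad $u$, condition on $T(\cF_e)$, and let $\pi<1-\beta$ be the conditional probability that $x_e\in\cH$. The guess for $x_e$ given by Lemma \ref{lem:label} is now constant, so it is wrong with conditional probability at least $\min\{\pi,1-\pi\}\geq\beta\pi$. Summing over the bad restrictions, we get
$$\Pr(x_e\in\cH\text{ and $\Lambda(x)$ is bad for $e$})\leq\theta/\beta.$$
This event depends only on $x_e$ and the $\omega_f$, so replacing $x$ by $z$ multiplies its probability by at most $C$. As $z_e\in\cH$ always holds, $\Lambda(z)$ is bad for $e$ with probability at most $C\theta/\beta=\beta$. Since $\binom kd\beta<1$, some value of $\Lambda(z)$ is bad for no $e$. This proves Claim 1. We fix such a $u$.

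\step{Claim 2.} If $f$ is a maximal member of $\cG\subseteq\cF$ under inclusion, then
$$\big|\Pr(T(\cG))-\Pr(T(\cG\setminus\{f\}))/M\big|\leq\gamma.$$
If $f\not\subseteq e$, the same is true after intersecting both events with $\{x_e\notin\cH\}$.

\medskip
Fix all random variables except $x_f$ and $\omega_f$. Each condition $\Lambda_g=u_g$ with $g\in\cG\setminus\{f\}$ ignores $\omega_f$ and some coordinate of $x_f$. So does the condition $x_e\notin\cH$ when $f\not\subseteq e$. Together these conditions say that $x_f$ lies in a cylinder intersection. Claim 2 follows from the uniformity of $\lambda_{|f|}$ by averaging.

\medskip
Removing the members of $\cG$ one at a time, largest first, gives $|\Pr(T(\cG))-M^{-|\cG|}|\leq|\cG|\gamma$. Removing the members of $\cF\setminus\cF_e$ in the same way and then using Claim 1 gives
$$\Pr(x_e\notin\cH,\ T(\cF))\leq M^{|\cF_e|-\ell}\beta\Pr(T(\cF_e))+(\ell-|\cF_e|)\gamma\leq\beta M^{-\ell}+\ell\gamma.$$
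Therefore $x$ is a $k$-clique with probability at least
$$M^{-\ell}-\ell\gamma-\binom kd(\beta M^{-\ell}+\ell\gamma)\geq\tfrac12M^{-\ell}-4^k\gamma\geq\tfrac14M^{-\ell},$$
and we can take $\delta=\frac14M_0(d,2,\ell+1,\theta)^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first part we may assume that $t\geq1$ and $\epsilon\leq1$. We may also assume that $k>d$, because $W(k+1,d,r)$ contains an induced $W(k,d,r)$ with body inside its own body. Let $s=d-r-1$ and take $R$ from Lemma \ref{lem:ramsey}. With $q(\cdot)$ as in Lemma \ref{lem:embed}, put
$$\rho=\frac12\binom Rk^{-1},\qquad q_1=q(\rho),\qquad c=\frac{(\epsilon/4)^{sd}}{(2s)^s},\qquad C=\frac{2(q_1+s)^s}{c\rho}.$$
Let $\delta_0$ be given by Proposition \ref{prop} for this $C$, and let $q_2=q(\delta_0)$. None of these constants depends on $n$.

Suppose that $n$ is large and $G=(A,B;E)$ is a counterexample. Put $p=\frac\epsilon4n^{-1/d}$, so that $||G||\geq4pn^2$. Both $pn$ and $p^{d-1}n$ tend to infinity with $n$. Call $y\in A^d$ {\it light} if $|N(y)|<q_1+s$, and {\it heavy} otherwise. Call $x\in A^k$ light if all $x_e$ are light, and heavy if all $x_e$ are heavy.

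\step{Claim 1.} If $F\subseteq A$, $|F|\geq q_1$ and $|N(F)|\geq r$, then at least $\rho|F|^k$ tuples in $F^k$ are light.

\medskip
By Lemma \ref{lem:ramsey}, every tuple in $F^R$ has a subtuple of length $k$ that is light or heavy. By the union bound, a random tuple in $F^k$ is light or heavy with probability at least $\binom Rk^{-1}=2\rho$. A heavy tuple in $F^k$ is a $k$-clique of $\cH(F,D')$ for every $D'$ of size at most $q_1$. So by Lemma \ref{lem:embed} fewer than $\rho|F|^k$ tuples are heavy, and Claim 1 follows.

\step{Claim 2.} There is $U\subseteq A$ such that $|N(U)|\geq r$, all vertices of $U$ have degree at least $2pn$, and $\sum_{a\in U}\deg(a)\geq2p^{r+1}n^2$.

\medskip
Let $A'$ be the set of vertices in $A$ of degree at least $2pn$. Their degrees sum to at least $2pn^2$. By \eqref{eq:subset}, each of them lies in $N(Y)$ with probability at least $p^r$, where $Y$ is a random $r$-subset of $B$. So $U=A'\cap N(Y)$ satisfies Claim 2 for some $Y$.

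\medskip
We have $|U|\geq2p^{r+1}n\geq p^{d-1}n\geq q_2$. By Lemma \ref{lem:embed}, there is $D\subseteq B$ with $|D|\leq q_2$ such that $\cH(U,D)$ has fewer than $\delta_0|U|^k$ $k$-cliques. The next claim therefore contradicts Proposition \ref{prop}.

\step{Claim 3.} $\cH(U,D)$ has a random $k$-clique $z$ with $\Pr(z_e=y)\leq C|U|^{-d}$ for all $e$ and $y$.

\medskip
For an $s$-subset $S$ of $B\setminus D$, let $F_S=U\cap N(S)$. Let $b\geq(n/2s)^s$ be the number of such $S$, and let $\mu$ be the average of $|F_S|$. Each $a\in U$ has at least $\deg(a)/2+s$ neighbours outside $D$, so \eqref{eq:subset} and Claim 2 give
$$\mu\geq\sum_{a\in U}\Big(\frac{\deg(a)}{2n}\Big)^s\geq p^{s-1}\sum_{a\in U}\frac{\deg(a)}{2n}\geq\max\{p^s|U|,\ p^{d-1}n\}.$$
By convexity,
$$\sigma:=\sum_S|F_S|^d\geq b\mu^d\geq(n/2s)^sp^{sd}|U|^d=c|U|^d.$$
Choose $S$ with probability $|F_S|^d/\sigma$, and then choose $x$ uniformly from $F_S^k$. Since $S\subseteq N(x_e)\setminus D$ for all $e$, the tuple $x$ is a $k$-clique of $\cH(U,D)$. The probability that $|F_S|<q_1$ is at most $bq_1^d/\sigma\leq(q_1/\mu)^d\leq1/2$. So by Claim 1, $x$ is light with probability at least $\rho/2$.

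For any $y\in U^d$, each $S\subseteq N(y)\setminus D$ contributes exactly $1/\sigma$ to $\Pr(x_e=y)$, and the other sets $S$ contribute nothing. For light $y$ this gives
$$\Pr(x_e=y)\leq\frac{(q_1+s)^s}{c|U|^d}.$$
Let $z$ be $x$ conditioned on being light. Then $z_e$ is always light, and conditioning multiplies probabilities by at most $2/\rho$. This proves Claim 3 and the first part of the theorem.

\medskip
For the second part we use the deletion method, as in \cite{AZ}. Keep each edge of $K_{n,n}$ independently with probability $p=n^{-1/d-\delta}$. The expected number of copies of a fixed graph $H$ is $O(n^{|H|}p^{||H||})$, which is $o(pn^2)$ whenever $(|H|-2)/(||H||-1)<1/d+\delta$. For $K_{t,t}$ this ratio is $2/(t+1)\leq1/d$. For $W(k,d,r)$ it is
$$\frac{k+r+s\binom kd-2}{rk+sd\binom kd-1},$$
which tends to $1/d$ as $k\to\infty$. So for large $k$, deleting an edge from every copy of either graph leaves $(1-o(1))n^{2-1/d-\delta}$ edges in expectation.
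\end{proof}

\section{Concluding remarks}

Our argument proves the removal step; it does not avoid it. Indeed, applying Proposition \ref{prop} to a random member of a maximal family of edge-disjoint cliques gives the usual removal lemma for cliques. Conversely, a reader willing to quote the removal lemma can skip Lemma \ref{lem:label} and the proof of Proposition \ref{prop}. To see this, place a copy of $\cH$ on every $d$ out of $k$ disjoint copies of $X$. Each edge of the resulting hypergraph lies in $z$ with probability at most $C|X|^{-d}$, so at least $|X|^d/C$ edges must be deleted to destroy all $k$-cliques. The removal lemma then gives the proposition.

The constant $M_0$ in Lemma \ref{lem:label} is obtained by iterating the corresponding function for $j-1$, so the saving over $n^{2-1/d}$ is very small. In particular, the proof does not give the power savings conjectured by Conlon and Lee \cite{CL} and by Janzer and Pohoata \cite{JP}. In our setting the random clique is drawn from sets $F_S$ of polynomial average size, while the proof uses only that this size exceeds a constant. It would be interesting to make use of the difference.

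\end{document}
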